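\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\GF}{\mathbb{F}}
\newcommand{\SP}{\textup{\textsc{$d$-Set Packing}}}
\newcommand{\DM}{\textup{\textsc{$d$-Dimensional Matching}}}
\newcommand{\HS}{\textup{\textsc{$d$-Hitting Set}}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{minipage}{.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\end{center}}

\title{Packing sets of bounded size over a near-linear universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed integer $d\geq 3$, the \SP\ problem asks whether a given family of $d$-element sets has $k$ pairwise disjoint members. The best known bound on the number of elements in a kernel for this problem is $\Oh(k^{d-1})$, due to Abu-Khzam [Inf. Process. Lett. 2010]. It has been open whether the exponent can be lowered for any $d$, and in particular whether $3$-\textsc{Set Packing} has a kernel with a subquadratic number of elements.

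We answer both questions positively. For every $d\geq 3$ we give a randomized kernel with one-sided error and $\Oh(k\log k)$ elements, which is optimal up to the logarithmic factor unless $\mathsf{NP}=\mathsf{RP}$. We also give, for every $\varepsilon>0$, a deterministic kernel with $\Oh(k^{c_d+\varepsilon})$ elements, where
\[
c_d=\min\Big\{\frac32+\frac1{2d}-\frac1{d^2},\ 1+\frac4d\Big\}\leq\frac{25}{16}.
\]
The same bounds hold for \DM. The kernels re-encode the instance and may increase the parameter. Our starting point is the addressing device used by Sau and Souza [MFCS 2020], after Cygan et al.\ [Inf. Comput. 2017], to prove lower bounds on graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

Packing problems ask for many pairwise disjoint objects of a prescribed kind. When the objects have bounded size, as happens for triangles, short paths, or copies of any fixed graph, they are special cases of \SP: given a universe $U$, a family $\F$ of $d$-element subsets of $U$, and an integer $k$, decide whether $\F$ has $k$ pairwise disjoint members. For $d=2$ this is the matching problem. For $d\geq3$ it is $\mathsf{NP}$-complete, already in the $d$-partite case known as \DM~\cite{GJ}.

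Preprocessing for such problems is studied through \emph{kernels}~\cite{book,kernelbook}, that is, polynomial-time algorithms that produce an equivalent instance of size bounded in terms of $k$. A set system can be measured by its number of sets or by its number of elements. The first measure is well understood for \SP. There is a kernel with $\Oh(k^d)$ sets~\cite{Fellows,DellMarx}, and Dell and Marx~\cite{DellMarx} proved that size $\Oh(k^{d-\varepsilon})$ is impossible unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$.

Much less is known about the second measure, since $\Oh(k)$ elements are enough to carry $k^d$ sets. Abu-Khzam~\cite{AK} gave a kernel with $\Oh(k^{d-1})$ elements in 2010, and this is still the bound quoted in recent work~\cite{KK,canonical}. Even for $d=3$, subquadratic bounds were known only for set systems with additional structure, such as the triangles of a tournament or the induced three-vertex paths of a graph; see Fomin et al.~\cite{implicit} and Bessy et al.~\cite{rainbow}.

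The companion problem \HS\ was long in the same situation~\cite{lossy}. Very recently, Sheng and Xiao~\cite{SX} obtained for it a randomized kernel with $\Oh(k\log^3k)$ elements and a deterministic one with $\Oh(k^{7/4}\log^{3/2}k)$ elements. They re-encode the instance and allow the parameter to grow. This is the work closest to ours, and we take the same two liberties.

In this article we deal with the packing problem, where re-encoding meets an additional obstacle. In a hitting problem all sets must be hit, so an input set can be replaced by many sets, each performing a small test. In a packing problem a solution \emph{chooses} $k$ sets among up to $k^d$, and a chosen set meets the rest of the instance in only $d$ elements. If we run two tests on two copies of the family, nothing obviously forces them to choose the same sets.

\medskip
\noindent\textbf{Our results and techniques.}
We first show (Theorem~\ref{thm:random}) that \SP\ has, for every $d\geq3$, a randomized kernel with $\Oh(k\log k)$ elements that never turns a no-instance into a yes-instance. No such kernel has $o(k)$ elements unless $\mathsf{NP}=\mathsf{RP}$, so this determines the exponent for randomized kernels.

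We then give two deterministic kernels. The first one (Theorem~\ref{thm:small}) has $\Oh(k^{3/2+1/(2d)-1/d^2+\varepsilon})$ elements. This is $\Oh(k^{14/9+\varepsilon})$ for $d=3$, and it is subquadratic for every $d$. The second one (Theorem~\ref{thm:large}) has $\Oh(k^{1+4/d+\varepsilon})$ elements, so its exponent approaches $1$ as $d$ grows. All our kernels output $d$-partite instances, hence they are also kernels for \DM.

The constructions start from the idea behind the lower bounds of Sau and Souza~\cite{SS} for hitting induced subgraphs on graphs of bounded treewidth, which they credit to Cygan et al.~\cite{CMPP}. There, each of $n$ objects receives its own function $f\colon[h]\to[s]$, where $s^h\geq n$. The function picks one vertex in every column of an $s\times h$ matrix, and a forbidden subgraph that visits all columns forces two gadgets to refer to the same object. Thus $\Oh(n^{1/h})$ vertices keep track of $n$ objects. We take $h=d$, so that one set of the output instance visits all columns. The objects are hash functions in Lemma~\ref{lem:schemes}, and both hash functions and members of $\F$ in Theorem~\ref{thm:small}. Indexing of this kind also underlies the kernelization lower bound of Dell and Marx~\cite{DellMarx}.

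To get around the obstacle described above, we certify that the chosen sets are disjoint without finding out which sets they are. Each element of a chosen set reports only a cell of a hash table that contains it, and a small circuit checks that the reported cells are pairwise disjoint. The tables are multi-level versions of those of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}, in which the solution picks a hash function for every bucket. Hashing an unknown solution goes back to color coding~\cite{AYZ}, and splitting it evenly to Naor et al.~\cite{NSS}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the definitions and the known results that we use. Section~\ref{sec:frame} develops the frame shared by all our kernels. The randomized kernel is in Section~\ref{sec:random} and the deterministic ones are in Section~\ref{sec:det}. Section~\ref{sec:further} lists the questions that we leave open.

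\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Sets and notation.}
We write $[n]=\{1,\dots,n\}$, and logarithms are binary. A \emph{packing} is a family of pairwise disjoint sets. The integer $d\geq3$ is fixed throughout, and hidden constants may depend on $d$ and on other quantities declared to be fixed. The notation $\Ot(\cdot)$ also hides factors polynomial in $\log k$. We put $K=dk$, the number of elements covered by a packing of size $k$.

\medskip
\noindent\textbf{Definition of the problems.}
Our main problem is the following.

\problembox{\SP}{A finite set $U$, a family $\F$ of $d$-element subsets of $U$, and an integer $k$.}{Does $\F$ contain a packing of size $k$?}

\noindent \DM\ is the special case in which $U$ comes with a partition into $d$ parts and every set has exactly one element in each part. Our results also cover sets of size at most $d$, since these can be padded with new private elements.

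\medskip
\noindent\textbf{Kernels.}
A \emph{kernel} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of the same problem, whose size and parameter are bounded by a function of $k$. In a \emph{randomized kernel with one-sided error}, equivalence is relaxed as follows: a no-instance is always mapped to a no-instance, and a yes-instance is mapped to a yes-instance with probability at least $1-1/k$. An instance with $n$ elements has at most $n^d$ sets, and it is a trivial no-instance if its parameter exceeds $n/d$. It is therefore enough to bound the number of elements.

We start from the classical kernel, which follows from the Sunflower Lemma.

\begin{lemma}[see~\cite{Fellows,DellMarx,book}]\label{lem:sunflower}
Given an instance $(U,\F,k)$ of \SP, one can compute in polynomial time a subfamily of $\F$ with $\Oh(k^d)$ sets that contains a packing of size $k$ if and only if $\F$ does.
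\end{lemma}

From now on $(U,\F,k)$ denotes the input after applying Lemma~\ref{lem:sunflower} and deleting unused elements, so that $|U|,|\F|=\Oh(k^d)$. We assume that $|\F|\geq k$ and that $k$ exceeds a suitable constant, as otherwise we solve the instance directly. We order each set arbitrarily and write it as $(e_1,\dots,e_d)$.

\medskip
\noindent\textbf{Polynomial labels.}
Let $q$ be a power of two with $q=k^{\Theta(1)}$. Then $q^{r+1}\geq|U|$ for some constant $r\geq1$, so we can label the elements $e\in U$ with distinct polynomials $p_e$ of degree at most $r$ over the field $\GF_q$. Two different labels agree on at most $r$ points. We identify the members of $\GF_q$ with strings of $\log q$ bits by means of a basis over $\GF_2$.

\medskip
\noindent\textbf{Circuits.}
Circuits are Boolean with fan-in at most two, and their \emph{size} counts inputs and gates. We use three standard constructions. The sum of $n$ bits can be computed in size $\Oh(n)$. Arithmetic in a field as above takes size $\Ot(1)$. Finally, $n\leq k^{\Oh(1)}$ records of $\Oh(\log k)$ bits can be sorted in size $\Ot(n)$ by a sorting network~\cite{Batcher}.

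\medskip
\noindent\textbf{Expanders.}
The deterministic kernels use the following weak form of the explicit unbalanced expanders of~\cite{GUV}.

\begin{lemma}[Guruswami, Umans, and Vadhan~\cite{GUV}]\label{lem:GUV}
Fix $\alpha>0$. Given integers $2\leq t\leq n$, one can construct in time $n^{\Oh(1)}$ a bipartite multigraph with $n$ left vertices, all of the same degree $\Delta=(\log n)^{\Oh(1)}$, and at most $\Delta^2t^{1+\alpha}$ right vertices, in which every set $X$ of at most $t$ left vertices has at least $|X|$ neighbors.
\end{lemma}

\section{General frame of the kernels}\label{sec:frame}

In Subsection~\ref{sec:ports} we show that a circuit can supervise the set of elements covered by a packing, at a cost linear in its size. In Subsection~\ref{sec:schemes} we use this to reduce the design of kernels to a question about hashing.

\subsection{Packings supervised by a circuit}\label{sec:ports}

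A \emph{frame} consists of pairwise disjoint sets $P_1,\dots,P_d$ of \emph{ports}, a family $E$ of \emph{edges}, and a circuit $C$. Every edge contains exactly one port of each $P_i$. The circuit has one input for every port, and possibly further \emph{free} inputs. It \emph{accepts} a set $Y$ of ports if it outputs $1$ on the characteristic vector of $Y$ for some values of the free inputs.

The frame is \emph{feasible} if there is a packing $M\subseteq E$ such that $C$ accepts $\bigcup M$. The \emph{size} of the frame is the size of $C$. Note that edges are not counted, and that $C$ does not see how the covered ports are grouped into edges.

The next proof adapts the variable gadget of the classical reduction to $3$-\textsc{Dimensional Matching}~\cite{GJ}.

\begin{lemma}\label{lem:frame}
Given a frame of size $N$, one can construct in polynomial time an instance of \DM\ with $\Oh(N)$ elements that is a yes-instance if and only if the frame is feasible.
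\end{lemma}

\begin{proof}
With $\Oh(N)$ more gates, we make $C$ also check that $|Y\cap P_1|=\dots=|Y\cap P_d|$. This does not affect feasibility. Introducing a variable for each input and each gate, we obtain a CNF formula $\varphi$ with $\Oh(N)$ occurrences of variables. It has a variable $y_p$ for every port $p$, and $C$ accepts $Y$ if and only if $\varphi$ has a satisfying assignment with $Y=\{p\mid y_p\text{ is true}\}$. We give each $y_p$ one additional occurrence $o_p$, belonging to no clause, which is negative if $p\in P_1$ and positive otherwise. The instance has parts $V_1,\dots,V_d$ and is built as follows.

\smallskip
\noindent\emph{Variables.} For a variable $y$ with $n\geq1$ occurrences, create elements $u_j,a_j,x_j^+,x_j^-$ for $j\in[n]$, and the sets
\[
T_j=\{u_j,a_j,x_j^-\},\qquad F_j=\{u_j,a_{j+1},x_j^+\},
\]
with indices taken modulo $n$. The \emph{tip} of the $j$-th occurrence is $x_j^+$ if this occurrence is positive, and $x_j^-$ otherwise. The elements $u_j$ go to $V_1$. The elements $x_j^\pm$ go to $V_i$ if $y=y_p$ for a port $p\in P_i$ with $i\geq2$, and to $V_2$ in all other cases. The elements $a_j$ go to $V_3$ if the $x_j^\pm$ are in $V_2$, and to $V_2$ otherwise.

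\smallskip
\noindent\emph{Clauses.} For a clause $Q$, create an element $u_Q\in V_1$ and a set $\{u_Q,x\}$ for the tip $x$ of each occurrence in $Q$.

\smallskip
\noindent\emph{Ports.} Put every $p\in P_1$ into $V_1$ and create the set $\{p,x\}$, where $x$ is the tip of $o_p$. Identify every other port $p$ with the tip of $o_p$. Add all edges of $E$ as sets.

\smallskip
Every set now has exactly one element in $V_1$ and at most one in each other part. We complete it with new private elements in the parts that it misses. Edges of $E$ need no completion and there are $\Oh(N)$ other sets, so the instance has $\Oh(N)$ elements. Its parameter is $|V_1|$, so the solutions are the packings that cover $V_1$.

Consider such a packing. In a variable gadget it contains exactly one of $T_j,F_j$ for each $j$. Since $F_j$ meets $T_{j+1}$, it contains either all the $T_j$ or all the $F_j$. We set the variable to true in the first case and to false in the second. A tip is left uncovered by its gadget exactly when its literal is true. Hence the sets covering the elements $u_Q$ show that $\varphi$ is satisfied, and $C$ accepts $Y=\{p\mid y_p\text{ is true}\}$.

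Let $M$ be the family of edges of $E$ in the packing. If $p\in Y\cap P_1$, then the tip of $o_p$ is covered by its gadget, so $p$ must be covered by $M$. If $p\in P_i\setminus Y$ with $i\geq2$, then $p$ is covered by its gadget, and thus not by $M$. Therefore
\[
|Y\cap P_1|\leq|M|\leq|Y\cap P_i|\qquad\text{for all } i\geq2.
\]
The two ends are equal because $C$ accepts $Y$. It follows that $\bigcup M=Y$, and the frame is feasible.

Conversely, let $M\subseteq E$ be a packing such that $C$ accepts $Y=\bigcup M$, and take a corresponding satisfying assignment. Add to $M$ the sets $T_j$ of the true variables and the sets $F_j$ of the false ones. Add also one set with an uncovered tip for each clause, and the set created for each port of $P_1\setminus Y$. These sets are pairwise disjoint and cover $V_1$.
\end{proof}

\subsection{Hashing schemes}\label{sec:schemes}

Informally, a scheme offers several ways of partitioning $U$, then several ways of partitioning each part, and so on.

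A \emph{shape} of depth $h$ is a sequence of pairs of integers $(J_1,B_1),\dots,(J_h,B_h)$ with $J_i\geq1$ and $B_i\geq2$. Its \emph{nodes} of depth $i$, for $0\leq i\leq h$, are the words $j_1b_1\cdots j_ib_i$ with $j_\ell\in[J_\ell]$ and $b_\ell\in[B_\ell]$. The empty word is the \emph{root}, and the nodes of depth $h$ are the \emph{leaves}. A \emph{scheme} of this shape on $U$ assigns to every node a subset of $U$, called its \emph{cell}, subject to two rules:
\begin{itemize}
\item the cell of the root is $U$;
\item for every node $w$ of depth $i-1<h$ and every \emph{option} $j\in[J_i]$, the cells of the nodes $wjb$ with $b\in[B_i]$ partition the cell of $w$, where empty parts are allowed.
\end{itemize}

Two distinct leaves are \emph{compatible} if the first letter in which they differ is one of the $b_i$. Compatible leaves have disjoint cells. A scheme \emph{separates} a set $S\subseteq U$ if there are distinct and pairwise compatible leaves $z(e)$, for $e\in S$, such that every $e$ lies in the cell of $z(e)$.

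This notion can be verified recursively. A scheme of depth zero separates every set with at most one element. A deeper scheme separates $S$ if the root has an option $j$ such that, for every $b$, the scheme below the node $jb$ separates the part of $S$ in the cell of $jb$.

The next lemma offers the solution a choice among $L$ schemes at a cost of only $L^{1/d}$. This is our first use of the addressing functions of~\cite{SS,CMPP}.

\begin{lemma}\label{lem:schemes}
Given $L$ schemes on $U$ of a common shape with $N$ leaves, one can construct in time polynomial in $k$, $L$, and $N$ an instance of \DM\ with $\Oh(L^{1/d}N)$ elements. It is a yes-instance if and only if $\F$ contains a packing of size $k$ whose union is separated by one of the schemes.
\end{lemma}

\begin{proof}
Let $s=\lceil L^{1/d}\rceil$, and give each scheme $\tau\in[L]$ its own function $f_\tau\colon[d]\to[s]$. We define a frame. The ports of $P_i$ are the triples $(i,a,z)$, where $a\in[s]$ and $z$ is a leaf. For every $\tau$, every $(e_1,\dots,e_d)\in\F$, and all leaves $z_1,\dots,z_d$ such that each $e_i$ lies in the cell of $z_i$ in scheme $\tau$, we create the edge
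\[
\{(i,f_\tau(i),z_i)\mid i\in[d]\}.
\]
The circuit accepts a set $Y$ of ports if it has the following properties.
\begin{itemize}
\item[]\textsf{P1}: $|Y\cap P_1|=k$.
\item[]\textsf{P2}: For every $i\in[d]$, all ports in $Y\cap P_i$ have the same second entry.
\item[]\textsf{P3}: Every leaf appears in at most one port of $Y$.
\item[]\textsf{P4}: The leaves that appear in $Y$ are pairwise compatible.
\end{itemize}
The first three properties can be checked in size $\Oh(sN)$. Property \textsf{P4} says that every non-leaf node $w$ has at most one option $j$ such that $wj$ is a prefix of a leaf appearing in $Y$. Since all $B_i\geq2$, the leaves have $\Oh(N)$ prefixes in total, and this can be checked bottom-up with $\Oh(N)$ further gates. The frame thus has size $\Oh(sN)$, and we apply Lemma~\ref{lem:frame} to it.

Suppose that scheme $\tau$ separates the union of a packing of size $k$, with leaves $z(e)$. The $k$ edges given by $\tau$, the sets of the packing, and these leaves are pairwise disjoint, and their union satisfies \textsf{P1}--\textsf{P4}.

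Conversely, let $M$ be a packing of edges whose union is accepted. By \textsf{P1} we have $|M|=k$. For every edge of $M$, choose a scheme and a member of $\F$ that created it. By \textsf{P2}, the chosen schemes have the same function $f_\tau$, so they are one and the same scheme. By \textsf{P3} and \textsf{P4}, the $dk$ leaves involved are distinct and pairwise compatible, so their cells in that scheme are pairwise disjoint. Hence the $dk$ elements of the chosen members of $\F$ are distinct, and the scheme separates them.
\end{proof}

\section{A randomized kernel for \SP}\label{sec:random}

By Lemma~\ref{lem:schemes} with $L=1$, we need a random scheme with few leaves that is likely to separate a fixed set of size $K$. Two levels of hashing give $\Oh(k\log^2k)$ leaves. To save a logarithm we use more levels, arranged so that the factors lost at the successive levels have a bounded product. A \emph{random partition} into $B$ parts places every element in one of them uniformly and independently.

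\begin{lemma}\label{lem:recursive}
For every integer $\lambda\geq2$ there is a shape with $\Oh(\lambda^5)$ leaves that has the following property. Given a finite set $W$, one can sample in time polynomial in $|W|$ and $\lambda$ a scheme of this shape on $W$ that separates any fixed $S\subseteq W$ with $|S|\leq\lambda^4$ with probability at least $1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$ and denote the number of leaves by $n(\lambda)$. Let $\lambda_0$ be a sufficiently large absolute constant. For $\lambda\leq\lambda_0$, take depth one and $\lambda$ options, each an independent random partition into $\lambda^8$ parts. An option puts two elements of $S$ in the same part with probability at most $\binom{\lambda^4}{2}/\lambda^8\leq1/2$, so all options do with probability at most $2^{-\lambda}$.

For $\lambda>\lambda_0$, let
\[
\mu=\lceil\sqrt\lambda\,\rceil,\qquad
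B=\Big\lceil\Big(1+\frac1\mu\Big)\frac{\lambda^4}{\mu^4}\Big\rceil,\qquad
J=\Big\lceil\frac{\lambda}{\mu-\log(2B)}\Big\rceil .
\]
By the choice of $\lambda_0$, we have $5\leq\mu\leq\lambda/2$ and $\log(2B)\leq\mu/2$. The root has $J$ options, each an independent random partition into $B$ parts. On every part we place an independent scheme for the parameter $\mu$.

The number of elements of $S$ in a given part is binomial, with mean at most $\nu=\mu^4/(1+1/\mu)$. By the Chernoff bound, it exceeds $(1+1/\mu)\nu=\mu^4$ with probability at most
\[
\exp\big(-\nu/(3\mu^2)\big)\leq\exp(-\mu^2/6)\leq2^{-\mu}.
\]
If it does not, then the scheme on this part fails to separate these elements with probability at most $2^{-\mu}$. So a given option fails with probability at most $2B\cdot2^{-\mu}$, and all $J$ options fail with probability at most $2^{-J(\mu-\log(2B))}\leq2^{-\lambda}$.

It remains to count the leaves. We have $n(\lambda)=JB\cdot n(\mu)$, where
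\[
B\leq\frac{\lambda^4}{\mu^4}\Big(1+\Oh\Big(\frac1{\sqrt\lambda}\Big)\Big)
\qquad\text{and}\qquad
J\leq\frac{\lambda}{\mu}\Big(1+\Oh\Big(\frac{\log\lambda}{\sqrt\lambda}\Big)\Big).
\]
Hence $n(\lambda)/\lambda^5\leq(1+\lambda^{-1/3})\cdot n(\mu)/\mu^5$ for $\lambda>\lambda_0$. The parameter is at least halved in each step of the recursion, so the product of all these factors is at most $\prod_{j\geq0}(1+2^{-j/3})$, which is finite. Thus $n(\lambda)=\Oh(\lambda^5)$.
\end{proof}

\begin{theorem}\label{thm:random}
For every $d\geq3$, \SP\ and \DM\ have randomized kernels with one-sided error and $\Oh(k\log k)$ elements.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil2\log K\rceil+1$ and $B=\lceil2K/\lambda^4\rceil$. As $k$ is large, $2\leq B\leq3K/\lambda^4$. We sample a scheme whose root has a single option, a random partition of $U$ into $B$ parts. On each part we place an independent scheme given by Lemma~\ref{lem:recursive}. There are $\Oh(B\lambda^5)=\Oh(k\log k)$ leaves. We output the instance of Lemma~\ref{lem:schemes} with $L=1$, which is a no-instance whenever the input is.

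If the input is a yes-instance, fix a solution and let $S$ be its union. A given part contains at most $\lambda^4/2$ elements of $S$ in expectation, so it contains more than $\lambda^4$ of them with probability at most $\exp(-\lambda^4/6)\leq2^{-\lambda}$. Hence $S$ is separated except with probability at most $2B\cdot2^{-\lambda}\leq1/K$.

If only fair coins are available, we sample by rejection and output a no-instance when some sample needs more than $k$ attempts. This adds $k^{\Oh(1)}2^{-k}$ to the error, which stays below $1/k$.
\end{proof}

Theorem~\ref{thm:random} is optimal up to the logarithmic factor. Indeed, a kernel with at most $k$ elements, for all large $k$, either returns a trivial no-instance or divides the parameter by at least $d$. Applying it repeatedly until the parameter is below a constant solves the problem in polynomial time, and the error probabilities are bounded by a geometric series. This would give $\mathsf{NP}=\mathsf{RP}$.

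\section{Deterministic kernels for \SP}\label{sec:det}

The universe has $k^{\Oh(k)}$ subsets of size $K$, and the scheme of Theorem~\ref{thm:random} fails on each with probability at most $1/K$. By a union bound, some list of $L=\Oh(k)$ such schemes separates them all. Given this list as advice, Lemma~\ref{lem:schemes} yields an error-free kernel with $\Oh(k^{1+1/d}\log k)$ elements.

We do not know how to compute such a list in polynomial time, and we present two substitutes. In Subsection~\ref{sec:small} we use a short explicit list and repair its collisions. In Subsection~\ref{sec:large} we construct a longer list that needs no repair.

\subsection{A subquadratic kernel for every $d$}\label{sec:small}

Evaluating the polynomial labels at a suitable point gives different values to most elements of a solution. The few sets involved in a collision will be revealed in full to the circuit by gadgets that we call \emph{readers}.

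A reader has one matrix of ports for each bit in the description of a set. Every set has an addressing function, and the circuit requires the same address in all these matrices, so all the bits come from the same set. To keep the matrices small, each reader is responsible for only a part of $\F$. We distribute the sets among the readers with an expander, as in the batch codes of Ishai et al.~\cite{batch}.

\begin{theorem}\label{thm:small}
For every $d\geq3$ and every $\varepsilon>0$, \SP\ and \DM\ have deterministic kernels with $\Oh(k^{3/2+1/(2d)-1/d^2+\varepsilon})$ elements.
\end{theorem}

\begin{proof}
Let $s$ be the least power of two with $s^d\geq k^{3/2-1/d}$, and let $q=s^d$. Label the elements with polynomials $p_e$ of degree at most $r$ over $\GF_q$. Cutting $x\in\GF_q$ into $d$ blocks of $\log s$ bits defines a function $f_x\colon[d]\to[s]$, and different points give different functions. The \emph{code} of a set $A\in\F$ is the string $c(A)$ of $w=\Oh(\log k)$ bits that lists the coefficients of the labels of its elements. Put
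\[
t=\lceil rK^2/q\rceil=\Theta(k^{1/2+1/d}),
\]
and note that $2\leq t\leq k\leq|\F|$, since $k$ is large.

Apply Lemma~\ref{lem:GUV} with left side $\F$, this value of $t$, and $\alpha=\varepsilon/2$. The right vertices are the readers, and their number is $R=\Ot(t^{1+\alpha})$. Let $\F_\rho$ be the family of sets adjacent to a reader $\rho$; we discard readers for which it is empty. Let $s_\rho=\lceil|\F_\rho|^{1/d}\rceil$, and give each $A\in\F_\rho$ its own function $g_{\rho,A}\colon[d]\to[s_\rho]$.

\medskip
\noindent\textbf{The frame.} There are two kinds of ports and edges. The first entry $i$ of a port indicates that it belongs to $P_i$.
\begin{itemize}
\item The \emph{hash ports} are the triples $(i,a,v)\in[d]\times[s]\times\GF_q$. For every $x\in\GF_q$ and every $(e_1,\dots,e_d)\in\F$ we create the \emph{hash edge}
\[
\{(i,f_x(i),p_{e_i}(x))\mid i\in[d]\}.
\]
\item The ports of a reader $\rho$ are the tuples $(i,\rho,\ell,a,b)$ with $i\in[d]$, $\ell\in[w]$, $a\in[s_\rho]$, and $b\in\{0,1\}$. For every $A\in\F_\rho$ and every $\ell\in[w]$ we create the edge
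\[
E_{\rho,A,\ell}=\{(i,\rho,\ell,g_{\rho,A}(i),c(A)_\ell)\mid i\in[d]\}.
\]
\end{itemize}
The free inputs of the circuit describe a point $x\in\GF_q$. The circuit checks the following properties of $x$ and the set $Y$ of ports.
\begin{itemize}
\item[]\textsf{Q1}: Every hash port $(i,a,v)\in Y$ satisfies $a=f_x(i)$, and no value $v$ appears in two hash ports of $Y$. We call the values that appear \emph{occupied}.
\item[]\textsf{Q2}: For every reader $\rho$, either $Y$ contains no port of $\rho$, or there are a function $g\colon[d]\to[s_\rho]$ and a string $y\in\{0,1\}^w$ such that the ports of $\rho$ in $Y$ are exactly the tuples $(i,\rho,\ell,g(i),y_\ell)$ with $i\in[d]$ and $\ell\in[w]$. In the latter case $\rho$ is \emph{active}, and it \emph{reports} the $d$ polynomials listed by $y$.
\item[]\textsf{Q3}: The reported polynomials are pairwise distinct, and none of them takes an occupied value at $x$.
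\item[]\textsf{Q4}: The number of hash ports in $Y\cap P_1$ plus the number of active readers is $k$.
\end{itemize}

\medskip
\noindent\textbf{Size.} There are $dq^{1+1/d}$ hash ports. Since $\sum_\rho|\F_\rho|\leq\Delta|\F|=\Ot(k^d)$, concavity gives
\[
\sum_\rho s_\rho\leq R+R^{1-1/d}\Big(\sum_\rho|\F_\rho|\Big)^{1/d}=\Ot\big(k^{1+\alpha}\,t^{1-1/d}\big),
\]
and the readers have $2dw\sum_\rho s_\rho$ ports in total.

Properties \textsf{Q1}, \textsf{Q2}, and \textsf{Q4} can be checked, and the strings $y$ extracted, with $\Ot(1)$ gates per port. For the first half of \textsf{Q3}, we sort the reported polynomials and compare consecutive ones. For the second half, we evaluate them at $x$ and sort the results together with the occupied values, marking each record with its origin. We then check that no two consecutive records have the same value and different origins. Inactive readers and unoccupied values contribute dummy records, which are sorted last and ignored. This takes $\Ot(q+R)$ gates.

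The exponents of $k$ in $q^{1+1/d}$ and in $kt^{1-1/d}$ are equal:
\[
\Big(\frac32-\frac1d\Big)\Big(1+\frac1d\Big)
=1+\Big(\frac12+\frac1d\Big)\Big(1-\frac1d\Big)
=\frac32+\frac1{2d}-\frac1{d^2}.
\]
So the size of the frame is within the claimed bound. By Lemma~\ref{lem:frame}, it remains to show that the frame is feasible if and only if $\F$ contains a packing of size $k$.

\medskip
\noindent\textbf{Equivalence.} Suppose that $\F$ contains such a packing, with union $S$. Any two labels agree on at most $r$ points. By averaging, there is a point $x\in\GF_q$ at which the labels of at most $r\binom K2/q$ pairs of elements of $S$ agree. Call a set of the packing \emph{exceptional} if it contains an element of such a pair. There are at most $t$ exceptional sets. By Lemma~\ref{lem:GUV} and Hall's theorem, they can be assigned to distinct adjacent readers.

For an exceptional set $A$ assigned to $\rho$, take the edges $E_{\rho,A,\ell}$ for all $\ell\in[w]$. For every other set of the packing, take its hash edge for $x$. If $e$ belongs to a set that is not exceptional, then no other element of $S$ has the value $p_e(x)$. Hence the chosen edges are pairwise disjoint, and \textsf{Q1}--\textsf{Q4} hold for $x$ and their union.

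Conversely, let $M$ be a packing of edges such that $Y=\bigcup M$ and some $x$ satisfy \textsf{Q1}--\textsf{Q4}. By \textsf{Q1}, every hash edge of $M$ was created for this point $x$. Choose for each of them a member of $\F$ that created it. The elements of these sets have distinct occupied values at $x$, so the sets are pairwise disjoint.

Now let $\rho$ be an active reader, with $g$ and $y$ as in \textsf{Q2}. For each $\ell\in[w]$, the port $(1,\rho,\ell,g(1),y_\ell)$ lies in some edge $E_{\rho,A_\ell,\ell}$ of $M$. All ports of this edge are in $Y$, so $g_{\rho,A_\ell}=g$. Thus $A_1=\dots=A_w$ is a single set $A\in\F$, and $y=c(A)$. By \textsf{Q3}, the sets obtained from the active readers are disjoint from each other and from the sets chosen for the hash edges. By \textsf{Q4}, there are $k$ sets in total.
\end{proof}

\subsection{A smaller kernel for large $d$}\label{sec:large}

We now construct about $k^4$ explicit schemes, each with about $k$ leaves, that together separate all sets of size $K$. Each scheme splits the set almost evenly for a constant number of levels, and then hashes the remaining small pieces injectively. We begin with the functions used in one level.

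\begin{lemma}\label{lem:split}
Let $m\geq2$ and $q\geq m^2$ be powers of two, and let $U$ be labeled with distinct polynomials of degree at most $r$ over $\GF_q$. One can construct in time polynomial in $q$ and $|U|$ a list $\Hc$ of $q^2/m$ functions from $U$ to $[m]$ with the following property. For every real $\ell\geq q$ and every $X\subseteq U$ with $|X|\leq\ell$, at most $(r+1)mq$ members of $\Hc$ map more than $2\ell/m$ elements of $X$ to a common value.
\end{lemma}

\begin{proof}
Identify $[m]$ with $\GF_2^{\log m}$. View each $z\in\GF_q$ as a pair $(z',z'')$ with $z'\in\GF_{q/m}$ and $z''\in\GF_2^{\log m}$. Let $\pi\colon\GF_{q/m}\to\GF_2^{\log m}$ be a surjective $\GF_2$-linear map, which exists because $q/m\geq m$. For $x\in\GF_q$ and $y\in\GF_{q/m}$, the list $\Hc$ contains the function
\[
e\mapsto\pi(yz')+z'',\qquad\text{where }(z',z'')=p_e(x).
\]

Choose $x$ and $y$ uniformly and independently, and consider two distinct elements. Their labels agree at $x$ with probability at most $r/q$. If their pairs $(z',z'')$ differ in the first entry, the elements collide with probability $1/m$ over $y$. If the pairs differ only in the second entry, they do not collide. So the collision probability is at most $1/m+r/q$.

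Let $n_b$ be the number of elements of $X$ mapped to $b$. Then
\[
\mathbb{E}\sum_{b\in[m]}\Big(n_b-\frac{|X|}m\Big)^2
=\mathbb{E}\sum_{b\in[m]}n_b^2-\frac{|X|^2}m
\leq|X|+\frac{r|X|^2}q\leq\frac{(r+1)\ell^2}q .
\]
If some $n_b$ exceeds $2\ell/m$, the sum on the left exceeds $\ell^2/m^2$. By Markov's inequality, this happens with probability at most $(r+1)m^2/q$. Multiplying by $|\Hc|=q^2/m$ gives the claim.
\end{proof}

Offering all of $\Hc$ as options at every node would create too many leaves. Instead, each scheme offers only the neighbors of one vertex in an expander, a way of saving random bits that goes back to Sipser~\cite{Sipser}. The sets that have to be split then depend on that vertex. We deal with this by a union bound over all sets that could arise from any sequence of functions.

\begin{theorem}\label{thm:large}
For every $d\geq3$ and every $\varepsilon>0$, \SP\ and \DM\ have deterministic kernels with $\Oh(k^{1+4/d+\varepsilon})$ elements.
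\end{theorem}

\begin{proof}
Fix $\eta\in(0,1]$ and an integer $h\geq1$ with $2\eta/d+12/h<\varepsilon$. Let $m$ be the least power of two with $(m/2)^h\geq K$, so that $m=\Theta(k^{1/h})$. Let $q$ be the least power of two with $q\geq m^{2+\eta}$. Take labels of constant degree $r$ over $\GF_q$ and the list $\Hc$ of Lemma~\ref{lem:split}, and put
\[
\beta=(r+1)mq=\Theta(m^{3+\eta}),\qquad L=q^{2h}=\Theta(k^{4+2\eta}).
\]
Since $k$ is large, $2\beta<q^2$.

Apply Lemma~\ref{lem:GUV} with left side $[L]$, $t=\beta+1$, and $\alpha=\eta/5$. The right side has $\Ot(m^{(3+\eta)(1+\eta/5)})$ vertices, while $|\Hc|=\Theta(m^{3+2\eta})$. As $(3+\eta)(1+\eta/5)<3+2\eta$ and $k$ is large, we may identify the right vertices with distinct entries of $\Hc$.

For every $\tau\in[L]$ we define a scheme of depth $h+1$. A node of depth less than $h$ has $\Delta$ options, one for each edge incident with $\tau$. Such an option partitions the cell according to the values of the function at the other end of the edge. For the last level, let $q'$ be the least power of two with $q'>rq^2$, and label $U$ with distinct polynomials $p'_e$ of degree at most $r$ over $\GF_{q'}$. A node of depth $h$ has one option for each $x\in\GF_{q'}$, which partitions the cell according to $p'_e(x)$. These schemes have a common shape with
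\[
N=(\Delta m)^h(q')^2=\Ot(kq^4)=\Ot(k^{1+12/h})
\]
leaves. Lemma~\ref{lem:schemes} gives in polynomial time an instance with $\Oh(L^{1/d}N)=\Oh(k^{1+4/d+\varepsilon})$ elements. To prove that it is equivalent to the input, we show that every $S\subseteq U$ with $|S|=K$ is separated by one of the schemes.

For $0\leq i\leq h$, let $\ell_i=\max\{q,K(2/m)^i\}$. Then $\ell_0\geq K$, $\ell_h=q$, and $2\ell_i/m\leq\ell_{i+1}$ for $i<h$. A \emph{piece of depth $i$} is a set of size at most $\ell_i$ of the form
\[
\{e\in S\mid g_1(e)=b_1,\dots,g_i(e)=b_i\},
\qquad g_1,\dots,g_i\in\Hc,\quad b_1,\dots,b_i\in[m].
\]
This definition does not involve $\tau$. There are at most $(|\Hc|m)^i=q^{2i}$ pieces of depth $i$, and thus at most $2q^{2h-2}$ pieces of depth less than $h$, where a set is counted once for each of its depths.

Let $X$ be a piece of depth $i<h$. Call a member of $\Hc$ \emph{bad} for $X$ if it maps more than $2\ell_i/m$ elements of $X$ to a common value. By Lemma~\ref{lem:split}, at most $\beta$ members are bad. Any $\beta+1$ left vertices have at least $\beta+1$ neighbors, so at most $\beta$ values of $\tau$ have only bad neighbors for $X$. Since $\beta\cdot2q^{2h-2}<L$, there is a $\tau$ that has, for every piece of depth less than $h$, a neighbor that is not bad for it.

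Consider the scheme of this $\tau$, and choose options from the root down. The root cell meets $S$ in a piece of depth $0$. Suppose that the cell of a node of depth $i<h$ meets $S$ in a piece $X$ of depth $i$. We choose an option that is not bad for $X$, and then each resulting cell meets $S$ in a piece of depth $i+1$. At depth $h$, every cell reached contains at most $q$ elements of $S$. As $r\binom q2<q'$, some $x\in\GF_{q'}$ gives them distinct values $p'_e(x)$, and we choose that option. Hence the scheme separates $S$.
\end{proof}

Theorem~\ref{thm:small} gives the better exponent for $d\leq7$, and Theorem~\ref{thm:large} for $d\geq8$. The minimum of the two is largest at $d=4$, where it equals $25/16$.

\section{Further research}\label{sec:further}

For randomized kernels, only a logarithmic factor remains. We do not know whether \SP\ has a kernel with $\Oh(k)$ elements, even for $d=3$.

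For deterministic kernels, the optimal exponent is still undetermined. An explicit version of the list described at the beginning of Section~\ref{sec:det} would bring it down to $1+1/d$. We do not see how to reach $k^{1+o(1)}$ elements with hash functions chosen independently of $\F$.

Finally, the parameter of our output instances is proportional to their number of elements, so it may exceed $k$. If the parameter is not allowed to grow, color coding~\cite{AYZ} still gives $\Oh(k^2)$ elements for \SP, with constant one-sided error: identify elements according to a random map into $[K^2]$ and discard the sets that shrink. It would be interesting to obtain a subquadratic bound under this restriction.

\end{document}
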